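# The 3-differential graded odd Khovanov complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We equip odd Khovanov homology over $\mathbb F_3$ with a 3-differential and prove an analogue of Lee's theorem: modulo free 3-complexes, the invariant of any link is that of a shifted unlink. This categorifies the Lickorish–Millett evaluation of the Jones polynomial and yields a Rasmussen-type invariant of ribbon concordance.

## 1 Introduction

### 1.1 Topological motivation

At a few roots of unity the Jones polynomial collapses to a classical invariant. One expects each collapse to come from a differential on link homology. Ellis and Qi [EQ] proposed to look for such a differential on odd Khovanov homology [ORS], using the algebra of categorification at roots of unity [Kh, KQ]. Their target was the value at $q=\sqrt{-1}$. Here we construct a differential that accounts for the values at which $q^2$ is a third or sixth root of unity.

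Let $\Sigma(L)$ be the branched double cover of a link $L$, and let $r(L)=\dim H_1(\Sigma(L);\mathbb F_3)$. The evaluations of Jones [Jo], Lickorish–Millett [LM] and Lipson [Li] amount to a congruence
$$J_L(q)\equiv(-q^3)^{w(L)}(q+q^{-1})^{r(L)}\pmod{1+q^4+q^8},\tag{1.1}$$
where $w(L)\in\mathbb Z/4$ is a mod 3 analogue of the signature.

For even Khovanov homology, the model for such a categorification is Lee's theorem [Le], the source of Rasmussen's invariant [Ra]. Turner [Tu] gave a version in characteristic 2, where the even and odd theories agree. Away from characteristic 2 the odd theory has had no counterpart. The survey [KL] records that no odd Lee spectral sequence is known, and Shumakovitch [Sh] notes the absence of an odd Rasmussen invariant.

The closest result is Daemi's gauge-theoretic spectral sequence to a group of rank $\det L$ [Da]. The known operations on the odd theory are of a different kind from ours. Those of [SSS] preserve the quantum degree, and those of [ES, MW] preserve the homological degree. For $p$-differentials on even link homologies, see [QS, QRSW].

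### 1.2 Outline

Write $Kh'(L)$ for reduced odd Khovanov homology over $\Bbbk=\mathbb F_3$, and $\Bbbk(h,q)$ for a line in bidegree $(h,q)$.

Our first main result (Theorem 4.2) assigns to $L$ a finite-dimensional bigraded space $\mathbf C(L)$ with commuting operators $d$ and $\partial$, of bidegrees $(1,0)$ and $(2,4)$, such that
$$d^2=0,\qquad \partial^3=0,\qquad H(\mathbf C(L),d)\cong Kh'(L).$$
It is a link invariant in the derived category of $\Bbbk[\partial]/(\partial^3)$.

Our second main result (Theorem 4.3) is the odd Lee theorem. In the stable category,
$$\mathbf C(L)\cong\Bbbk(w,3w)\otimes\big(\Bbbk(0,1)\oplus\Bbbk(0,-1)\big)^{\otimes r}.$$
Taking Euler characteristics gives (1.1).

There are two applications. Subsection 4.3 derives inequalities for the Jones polynomial of a quasi-alternating link, together with a criterion that forces 3-torsion in odd Khovanov homology. Subsection 4.4 defines an even integer $j(K)$ for knots of determinant prime to 3 and proves that it is invariant under ribbon concordance.

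Section 2 rewrites the odd Khovanov complex in terms of the Tait graph, in the spirit of [Bl, DL]. Section 3 replaces it by a complex of rational functions, on which $\partial$ is the derivation $z\mapsto z^3$.

These functions are modeled on sections of line bundles on powers of a cuspidal cubic. The derivation is the infinitesimal automorphism of that curve in characteristic 3 [BM]. The spaces involved resemble zonotopal algebras [AP], and line bundles on powers of elliptic curves are attached to linking matrices in [GKMP]. No result of these three papers is used. The stable computation follows the treatment of twisted polynomial modules in [KQ, EQ].

### 1.3 Future work

Our results are confined to characteristic 3, and the stable class is classical. They do not supply the characteristic-zero comparison with knot Floer homology that [EQ] asks for. We also do not know whether $j$ vanishes on all slice knots of determinant prime to 3. A slice knot with $j\ne0$ would not be ribbon.

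## 2 Preliminaries

**Conventions.** Throughout, $\Bbbk=\mathbb F_3$. Links are oriented. The unknot has $Kh'=\Bbbk(0,0)$, and $J_L(q)$ is the graded Euler characteristic of $Kh'(L)$. The right-handed trefoil has signature $\sigma=-2$.

### 2.1 3-complexes

Let $\mathbf H=\Bbbk[\partial]/(\partial^3)$, with $\partial$ primitive of degree 2. A *3-complex* is a graded $\mathbf H$-module. Ours are bounded below and finite-dimensional in each degree, so they are direct sums of shifts of $\Bbbk$, $W=\mathbf H/(\partial^2)$ and $\mathbf H$. The tensor product of any module with a free module is free.

A complex of $\mathbf H$-modules has a cohomological degree $\kappa$ and an internal degree $\omega$. Let $\mathcal D$ be the bounded derived category, and let $\mathcal S$ be its quotient by bounded complexes of free modules. By [Ri], $\mathcal S$ is the stable module category. In particular, two modules are isomorphic in $\mathcal S$ exactly when they agree up to free summands.

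The connecting maps of $0\to W\to\mathbf H\to\Bbbk\to0$ and $0\to\Bbbk\to\mathbf H\to W\to0$ give morphisms of $\mathcal D$ that become invertible in $\mathcal S$:
$$\Bbbk_{\kappa+1,\omega-2}\to W_{\kappa,\omega},\qquad \Bbbk_{\kappa+2,\omega-6}\to\Bbbk_{\kappa,\omega}.\tag{2.1}$$
Subscripts give the bidegree of the generator.

For links we will have $h=\kappa+\omega$ and $q=2\omega$, up to constants. In these gradings (2.1) says
$$W(h,q)\cong\Bbbk(h-1,q-4),\qquad\Bbbk(h,q)\cong\Bbbk(h-4,q-12)\qquad\text{in }\mathcal S.\tag{2.2}$$
Two lines are isomorphic in $\mathcal S$ only if their bidegrees differ by a multiple of $(4,12)$.

### 2.2 The odd Khovanov complex of a signed graph

Let $G$ be a graph with vertex set $I$ and oriented edges $E=E_+\sqcup E_-$. Let $V=\Bbbk^I/\text{constants}$, with vertex coordinates $z_i$, and let $B$ be the space of flows. An edge $e$ from $i'$ to $i$ defines the linear form $x_e=z_i-z_{i'}$ on $V$ and a coordinate $\beta_e$ on $B$. Conservation of flow gives
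$$\sum_e x_e\beta_e=0.\tag{2.3}$$

For $S\subset E$, let $A_S\subset V$ be the common kernel of the $x_e$ with $e\in S$, and let $B_S$ be the space of flows supported on $S$. Set
$$C(S)=\Lambda(A_S^*)\otimes\Lambda(B_S).$$
This is a subquotient of $\Lambda(V^*)\otimes\Lambda(B)$. On that algebra, let $a_e$ be multiplication by $x_e$ and let $b_e$ be contraction with $\beta_e$. These operators are odd and anticommute.

For $e\notin S$, let $u_e:C(S)\to C(S\cup e)$ be induced by the identity. Let $v_e:C(S\cup e)\to C(S)$ be induced by $a_e$ if $e$ is a bridge of $S\cup e$, and by $b_e$ otherwise. In both cases $v_eu_e=a_e$.

**Lemma 2.1.** For $e\neq f$ we have $u_eu_f=u_fu_e$, $u_ev_f=v_fu_e$ and $v_ev_f=-v_fv_e$.

*Proof.* Each relation is clear when its two sides are induced by the same operators. There are two other cases.

Suppose $f$ is a bridge of $S$ but not of $S\cup e$. Then $x_f$ vanishes on $A_{(S\setminus f)\cup e}$ and $\beta_f$ vanishes on $B_S$. So $u_ev_f=0=v_fu_e$ on $C(S)$.

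Suppose $e,f$ are not bridges of $S$ but together form a cut. Reversing an edge only changes the sign of its $v$, so we may orient both in the same direction across the cut. Then $x_e=x_f$ on $A_{S\setminus\{e,f\}}$ and $\beta_e=-\beta_f$ on $B_S$. Hence $v_ev_f=a_eb_f=-a_fb_e=-v_fv_e$. ∎

Adjoin anticommuting odd symbols $\xi_f$ for $f\in E_-$, and define
$$C(G)=\bigoplus_{S\subset E}\xi_{S\cap E_-}C(S),\qquad d=\sum_{e\in E_+}v_e+\sum_{f\in E_-}\xi_fu_f.$$
Lemma 2.1 gives $d^2=0$. Grade $\Lambda^i\otimes\Lambda^{i'}\subset C(S)$ by
$$\kappa=|S\cap E_-|+i-i',\qquad\omega=-|S\cap E_+|-i+i'.$$

For a positive edge $e$, the states omitting $e$ form a subcomplex $C(G\setminus e)$, with quotient $C(G/e)$. If $e$ is a bridge of $G$, then $v_e$ is injective with cokernel $C(G/e)$. If $e$ is a loop, then $v_e$ is surjective with kernel the image of $u_e$. Thus
$$u_e:C(G\setminus e)\to C(G)\ \text{ is a quasi-isomorphism for a positive loop }e.\tag{2.4}$$
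By deletion and contraction, a connected graph with only positive edges and $\tau(G)$ spanning trees satisfies
$$\dim H(C(G))\le\tau(G).\tag{2.5}$$

Shade a link diagram so that the unbounded region is white. Its *Tait graph* has a vertex for each black region and an edge for each crossing. The edge is positive when the 0-resolution joins the two black corners.

**Proposition 2.2.** Let $G$ be the Tait graph of a connected diagram of $L$ with $n_+$ positive and $n_-$ negative crossings. Then $H(C(G))\cong Kh'(L)$, where
$$h=\kappa+\omega+|E_+|-n_-,\qquad q=2\omega+|I|-1+|E_+|+n_+-2n_-.\tag{2.6}$$

*Proof.* The resolution corresponding to $S$ bounds a neighborhood of the subgraph $(I,S)$. Its complementary regions and its circles are the vertices and edges of a tree. So a function on the circles, modulo constants, is uniquely the sum of a function on black regions and a function on white regions, each modulo constants. The latter is the same thing as a flow on $S$.

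Differences of circles therefore span $A_S^*\oplus B_S^*$. The difference across the crossing $e$ is $\pm x_e$ if $e\notin S$, and $\pm\beta_e$ if $e\in S$.

Through the $a_e$ and $b_e$, the space $C(S)$ is free of rank one over $\Lambda(A_S^*\oplus B_S^*)$, generated by the top exterior power of $B_S$. This identifies it with the reduced group of [ORS]. Compose the identification with the parity involution whenever an odd number of merges leads to $S$ from the all-0 resolution. The components of $d$ then become the merge and split maps of [ORS], up to sign.

Since $d^2=0$, the signs are correct on every face whose composites are nonzero. On the remaining faces, those of types X and Y, a positive edge $e$ is a bridge of $S$ and a negative edge $f$ closes a cycle $\gamma$ through it.

To compare the signs of the two paths around such a face, insert after the first map of each path the contraction that undoes its split. On one path this removes $x_e$. On the other it is multiplication by $\beta_f(\gamma)\gamma$. The two resulting images of a generator have ratio a fixed sign times $\beta_e(\gamma)\beta_f(\gamma)$.

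Let the edge orientations determine the arrows of [ORS] by a fixed rule. Reversing either edge changes both this product and the type of the face. Hence all X faces have one parity and all Y faces the other. Our signs thus form an edge assignment of type X or of type Y, and either computes $Kh'$ by [ORS, Theorem 1.3].

Finally, (2.6) follows from the gradings of [ORS] and the identity $\dim A_S-\dim B_S=|I|-1-|S|$. ∎

## 3 A 3-differential on rational functions

### 3.1 The modules $\mathcal O(m)$

A *weight* $m$ on a finite set $I$ assigns an integer $m_e$ to each unordered pair $e$. We also write $e$ for the weight equal to 1 on $e$ and 0 elsewhere. The weight $m/e$ is obtained by identifying the two points of $e$, adding the weights of pairs that become equal, and discarding $m_e$.

A weight $m\ge0$ is a loopless graph, whose edges we regard as positive. We call it *ample* if this graph is connected.

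Let $Q_m=\sum m_ex_e^2$, and let $\tau(m)$ be the determinant of this form on $\mathbb Z^I/\mathbb Z$. For all weights,
$$\tau(m)=\tau(m-e)+\tau(m/e),$$
and for ample weights $\tau$ counts spanning trees.

Let $\partial$ be the derivation of the field $\Bbbk(V)$ with $\partial y=y^3$ for every linear form $y$. The derivation $\partial^3$ kills linear forms, so $\partial^3=0$. Put $t_e=1/x_e$, so that
$$\partial t_e=-x_e,\qquad\partial(t_e^2)=1.$$

For any weight, $\mathcal M(m)=\Bbbk[V]\cdot\prod t_e^{m_e}$ is a 3-complex. The leading coefficient map
$$\ell_e:\mathcal M(m)\to\mathcal M(m/e),\qquad f\mapsto(x_e^{m_e}f)\big|_{x_e=0},$$
is $\mathbf H$-linear and surjective, with kernel $\mathcal M(m-e)$.

**Definition 3.1.** For a graph $m\ge0$, let $\mathcal O(m)\subset\mathcal M(m)$ be the smallest subspace such that
$$F_m=\prod_{\text{edges }e}(1+\beta_et_e)\ \in\ \mathcal O(m)\otimes\Bbbk[B].$$

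This space is graded and finite-dimensional. For a tree it is $\Bbbk$. For an oriented cycle it contains $\sum t_e$. For two points joined by $n\ge1$ edges it has basis $1,t^2,t^3,\dots,t^n$.

**Lemma 3.2.**

1. $\mathcal O(m)$ is stable under $\partial$.
2. $\mathcal O(m)\mathcal O(m')\subset\mathcal O(m+m')$. For a one-point union, $\mathcal O(m\vee m')=\mathcal O(m)\otimes\mathcal O(m')$.
3. $\ell_e\mathcal O(m)\subset\mathcal O(m/e)$, with equality if $m-e$ is ample.

*Proof.* (1) Define $\partial_B$ on $\Bbbk[B]$ by cubing linear forms. By (2.3),
$$(\partial+\partial_B)F_m=F_m\sum_e\big((x_e+\beta_e)^2-x_e^2\big)=F_m\sum_e\beta_e^2.$$
So $\partial F_m\in\mathcal O(m)\otimes\Bbbk[B]$.

(2) Restrict $F_{m+m'}$ to the direct sum of the two flow spaces. For a one-point union this is the whole flow space.

(3) Up to sign, $\ell_eF_m$ is the pullback of $F_{m/e}$ to $B$, multiplied by the product of the coordinates $\beta$ of the edges over $e$. If $m-e$ is ample, this product is nonzero and $B$ surjects onto the flows of $m/e$. A linear functional then kills $\ell_eF_m$ exactly when it kills $F_{m/e}$. ∎

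Part (1) is where the characteristic enters: the logarithmic derivative of a linear form must be quadratic.

For $y\in C(S)$, let $y_0$ be its constant term and put $\Theta(y)=y_0\prod_{e\in S}t_e$.

**Proposition 3.3.** If $m$ is ample, then $\Theta$ induces an isomorphism $H(C(m))\cong\mathcal O(m)$. This space has dimension $\tau(m)$ and lies in degree $\kappa=0$. If $m-e$ is ample, the sequence
$$0\to\mathcal O(m-e)\to\mathcal O(m)\xrightarrow{\ \ell_e\ }\mathcal O(m/e)\to0\tag{3.1}$$
is exact.

*Proof.* For $y\in C(S)$, equation (2.3) gives
$$\Theta(dy)=\Big(\sum_{e\in S}x_e\,(b_ey)_0\Big)\prod_{e\in S}t_e=0.$$
So $\Theta$ is defined on homology. Now consider
$$\psi=\sum_S\Big(\prod_{e\in S}\beta_e\Big)1_S\ \in\ C(m)\otimes\Bbbk[B].$$
The component of $d\psi$ in $C(S)$ is a multiple of $\sum_e\beta_ex_e|_{A_S}=0$. Thus $\psi$ is a cycle, and $\Theta(\psi)=F_m$. Therefore $\mathcal O(m)\subset\Theta\big(H(C(m))\big)$, and the latter has dimension at most $\tau(m)$ by (2.5).

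On the other hand, by Lemma 3.2 the sequence (3.1) is a complex, exact at both ends. Induction starting from trees gives $\dim\mathcal O(m)\ge\tau(m)$. All the inequalities are therefore equalities. The degree statement holds because $\Theta$ vanishes outside $\kappa=0$. ∎

Repeated use of (3.1) gives a membership test. If $m'\le m$ are ample, then
$$\mathcal O(m')=\mathcal O(m)\cap\mathcal M(m').\tag{3.2}$$

### 3.2 Arbitrary weights

Let $W_e$ be the 3-complex spanned by $1$ and $t_e^2$. Given any weight $m$, choose a list $T$ of pairs such that $m+2T$ is ample. Here a list also stands for the sum of its entries. Define
$$K_T(m)=\bigoplus_{J\subset T}\mathcal O(m+2T+2J)\otimes\bigotimes_{e\in T\setminus J}W_e.$$
The summand indexed by $J$ has $\kappa=|J|$, and all internal degrees are raised by $2|T|$. The differential is the usual signed sum of the multiplication maps $W_e\otimes\mathcal O(n)\to\mathcal O(n+2e)$. This is a complex of $\mathbf H$-modules.

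**Lemma 3.4.**

1. The isomorphism class $K(m)$ of $K_T(m)$ in $\mathcal D$ does not depend on $T$.
2. $K(m\vee m')\cong K(m)\otimes K(m')$.
3. There is a distinguished triangle
$$K(m-e)\to K(m)\to K(m/e)\to,$$
in which the internal degree of the third term is lowered by $m_e$. If $m_e=0$ and $T$ avoids $e$, the second map is represented by restriction to $x_e=0$.

*Proof.* (1) For ample $n$, consider
$$0\to\mathcal O(n)\xrightarrow{\ \iota\ }W_e\otimes\mathcal O(n+2e)\to\mathcal O(n+4e)\to0,\qquad\iota(f)=1\otimes t_e^2f-t_e^2\otimes f.$$
Both maps are $\mathbf H$-linear. By (3.1), multiplication by $t_e^2$ is a bijection
$$\mathcal O(n+2e)/\mathcal O(n)\to\mathcal O(n+4e)/\mathcal O(n+2e),$$
so the sequence is exact. Hence $\iota:K_T(m)\to K_{T+e}(m)$ is a quasi-isomorphism. Any two lists can be compared through their concatenation.

(2) Choose each entry of $T$ inside one of the two parts, and apply Lemma 3.2(2).

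(3) Choose $T$ so that $m-e+2T$ is ample, and apply (3.1) termwise. In the quotient complex, each occurrence of $e$ in $T$ contributes a tensor factor $[W_e\to\Bbbk]$, where $t_e^2\mapsto1$ and $1\mapsto0$. This factor is quasi-isomorphic to its subcomplex $\Bbbk\cdot1$. What remains is $K(m/e)$ with the stated shift. The last assertion follows from $\ell_e\iota(f)=1\otimes\ell_e(f)$. ∎

### 3.3 Comparison with the cube of resolutions

**Proposition 3.5.** Let $G$ be a connected loopless signed graph, and let $m$ be its weight, with edges counted with sign. Then $H(K(m))\cong H(C(G))$ as bigraded spaces.

*Proof.* Fix a negative edge $f$. Then $C(G)$ is the two-step complex $[C_0\xrightarrow{u}C_1]$, where $C_0$ and $C_1$ have $f$ deleted and contracted.

Let $X_1$ be the complex obtained by making $f$ positive. Let $X_3$ be obtained by replacing $f$ with three parallel positive edges $f_1,f_2,f_3$. Define $\mu,\mu':X_1\to X_3$ as follows.

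- The map $\mu$ identifies $f$ with $f_2$ and leaves $f_1,f_3$ absent.
- The map $\mu'$ identifies $f$ with $f_1$ and applies $u_{f_2}u_{f_3}$.

The first is the inclusion of a subcomplex. The second is a chain map by Lemma 2.1, because $v_{f_2}u_{f_2}=a_{f_2}$ vanishes when $f_3$ is present, and symmetrically.

We claim that $[X_1\oplus X_1\xrightarrow{(\mu,\mu')}X_3]$ is quasi-isomorphic to $[C_0\to C_1]$. Let $X_2\subset X_3$ consist of the states omitting $f_1$. It contains $\mu(X_1)$ and $\mu'(C_0)$. By (2.4), $\mu'$ induces a quasi-isomorphism $X_1/C_0\to X_3/X_2$. So we may pass to the subcomplex $[X_1\oplus C_0\to X_2]$, and then to its quotient $[C_0\to X_2/\mu(X_1)]$. In the last target, $f_3$ is contracted and $f_2$ is a loop. By (2.4) again, the remaining map is $u$ followed by a quasi-isomorphism. This proves the claim.

The map $\mu'$ lowers $\omega$ by 2, which matches the shifts in the definition of $K_T$. All these maps commute with the operators attached to other edges, so we can make the replacement at every negative edge in turn. The result has the shape of $K_T(m)$ for $T=E_-$, with each $\mathcal O(n)$ replaced by $C(n)$.

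Filter it by $|J|$. Since $\Theta\mu=\Theta$ and $\Theta\mu'=t_f^2\Theta$, Proposition 3.3 identifies the first page with $K_T(m)$. Each $H(C(n))$ lies in degree $\kappa=0$, so there are no later differentials. ∎

## 4 The link invariant and its stable class

### 4.1 Reidemeister moves

Let $n$ be a weight on $I$. Write $(n;D)$ for the weight obtained by adding a new point $v$, joined to $I$ with weights given by the formal sum $D$. Put $\Lambda=\Bbbk_{0,0}\oplus\Bbbk_{1,-1}$.

**Lemma 4.1.** Let $a,b,c\in I$ be distinct. Up to grading shifts, the following hold in $\mathcal D$.

1. $K(n;\pm a)\cong K(n)$ and $K(n;0)\cong K(n)\otimes\Lambda$.
2. $K(n;a-b)\cong K(n/ab)$.
3. $K(n;a+b-c)\cong K(n+ab-ac-bc)$.

*Proof.* (1) By Lemma 3.4(2), it suffices to treat two points. Weight $1$ gives $\Bbbk$. Weight $-1$ gives $[W\to\langle1,t^2,t^3\rangle]$, whose cohomology is spanned by $t^3$. Weight $0$ gives $[W\otimes W\to\langle1,t^2,t^3,t^4\rangle]$. This splits by the parity of $\omega$ into two complexes with one-dimensional cohomology, so it is isomorphic to $\Lambda$.

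(2) By Lemma 3.4(3), $K(n;a-b)$ is the fibre of the evaluation $z_v\mapsto z_b$ from $K(n;a)=K(n)$ to $K(n+ab)$. This map is the natural inclusion, and its cone is $K(n/ab)$.

(3) Likewise, $K(n;a+b-c)$ is the fibre of the evaluation $z_v\mapsto z_c$ from $K(n;a+b)$ to $K(n+ac+bc)$. Write $t_{ik}=1/(z_i-z_k)$, and set
$$g=t_{va}+t_{ac}+t_{cb}+t_{bv},\qquad n'=n+ab-ac-bc.$$
Then $\partial g=0$. We claim that when all entries of $n$ are large, the sequence
$$0\to\mathcal O(n')\xrightarrow{\ g\ }\mathcal O(n;a+b)\xrightarrow{\,z_v\mapsto z_c\,}\mathcal O(n+ac+bc)\to0\tag{4.1}$$
is exact. Its maps commute with multiplication by functions independent of $z_v$. So the claim gives a short exact sequence of complexes $K_T$ for any $n$, by taking a large list $T$ of pairs in $I$. This proves (3).

The function $g$ lies in the space $\mathcal O$ of the 4-cycle $v,a,c,b$. Hence $g\,\mathcal O(n')\subset\mathcal O(n+ab;a+b)$. Since $g$ vanishes on $z_a=z_b$, (3.2) puts this product in $\mathcal O(n;a+b)$. Since $g$ also vanishes on $z_v=z_c$, the sequence (4.1) is a complex.

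The two edges at $v$ carry the same flow $\beta$, and
$$(1+\beta t_{av})(1+\beta t_{vb})=1+(\beta+\beta^2t_{ab})(t_{av}+t_{vb}).$$
So every $f\in\mathcal O(n;a+b)$ has the form $f_0+f_1(t_{va}-t_{vb})$, with $f_0,f_1$ independent of $z_v$. Moreover $f_1=\pm\ell_{vb}(f)\in\mathcal O(n+ab)$.

If $f$ vanishes at $z_v=z_c$, then $f=f_1g$. The function $g$ has simple poles along $z_a=z_c$ and $z_b=z_c$, so $f_1\in\mathcal O(n')$ by (3.2). This is exactness in the middle.

Finally, completing the square in $z_v$ gives $\tau(n;a+b-c)=\tau(n')$. Hence
$$\tau(n;a+b)=\tau(n')+\tau(n+ac+bc),$$
and the last map of (4.1) is onto by Proposition 3.3. ∎

A Reidemeister II move near a black corner of a crossing separates that corner from the rest of its region. In particular, every link has a connected diagram with loopless Tait graph. For such a diagram, with weight $m$, let $\mathbf C(L)$ be $K(m)$ graded by (2.6).

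**Theorem 4.2.** The isomorphism class of $\mathbf C(L)$ in $\mathcal D$ is an invariant of $L$, and its homology is $Kh'(L)$.

*Proof.* The homology is given by Propositions 2.2 and 3.5.

To an arbitrary plane diagram attach $K(m)\otimes\Lambda^{\otimes b}$. Here $m$ ignores loops, and $b$ is the sum of the first Betti numbers of the open black regions. Connected diagrams have $b=0$. We check that each Reidemeister move preserves this object up to a shift.

Removing a white monogon or a white bigon changes neither $m$ nor $b$. Removing a black monogon is Lemma 4.1(1). Removing a black bigon joins its two black neighbors. If they are distinct, use Lemma 4.1(2). If they coincide, then $b$ increases by one, and we use the second part of Lemma 4.1(1).

Modulo moves of type II, a move of type III is equivalent to its mirror image. So we need only treat a black triangle whose Tait signs are $(+,+,-)$. By preliminary moves of type II, its three neighbors may be assumed distinct. This is Lemma 4.1(3).

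Thus two choices of diagram give objects $\mathbf C(L)$ that are isomorphic up to a shift. Both have the same nonzero finite-dimensional bigraded homology, so the shift is zero. ∎

Lemmas 3.4(2) and 4.1(1) also give, for the split union with an unknot $U$,
$$\mathbf C(L\sqcup U)\cong\mathbf C(L)\otimes\big(\Bbbk(0,1)\oplus\Bbbk(0,-1)\big).\tag{4.2}$$

### 4.2 Categorification of the Lickorish–Millett formula

For a diagram as above, $Q_m$ is the Goeritz form, which presents $H_1(\Sigma(L))$ [GL]. Diagonalize it over $\Bbbk$, with $\nu_+$ entries $1$, $\nu_-$ entries $-1$, and $r=r(L)$ entries $0$. Put
$$w(L)=\nu_+-\nu_-+|E_-|-n_-\ \in\ \mathbb Z/4.$$
Over the reals, the same expression is the Gordon–Litherland formula for $-\sigma(L)$.

**Theorem 4.3.** For every link $L$ there is an isomorphism in $\mathcal S$,
$$\mathbf C(L)\cong\Bbbk(w,3w)\otimes\big(\Bbbk(0,1)\oplus\Bbbk(0,-1)\big)^{\otimes r}.$$

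*Proof.* We first compute in one variable. On $\Bbbk[y]$, the operator $\partial-cy^2$ sends $y^i$ to $(i-c)y^{i+2}$. Each exponent $i\equiv c+2\pmod 3$ starts a free summand $\langle y^i,y^{i+2},y^{i+4}\rangle$. The remaining monomials are listed below, with their classes computed by (2.1).

| $c$ | non-free part | class in $\mathcal S$ | $(\kappa+\omega,\ 2\omega+1)$ |
|---|---|---|---|
| $1$ | $\langle y\rangle$ | $\Bbbk_{0,1}$ | $(1,3)$ |
| $-1$ | $\langle1,y^2\rangle$ | $\Bbbk_{1,-2}$ | $(-1,-3)$ |
| $0$ | $\langle1\rangle\oplus\langle y,y^3\rangle$ | $\Bbbk_{0,0}\oplus\Bbbk_{1,-1}$ | $(0,1),\ (0,-1)$ |

Next we show that $\mathcal M(n)/\mathcal O(n)$ is free for every ample $n$. If $n$ is a tree, then $\mathcal O(n)=\Bbbk\cdot1$ and $\mathcal M(n)$ is a tensor product of copies of $y^{-1}\Bbbk[y]$. By the first row, each factor is $\Bbbk\cdot1$ plus a free module. Otherwise choose $e$ with $n-e$ ample. By (3.1), the quotient for $n$ is an extension of the quotients for $n/e$ and $n-e$, and we conclude by induction.

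Let $K_T^{\mathcal M}(m)$ be defined like $K_T(m)$, with $\mathcal M$ in place of $\mathcal O$. The inclusion $K_T(m)\subset K_T^{\mathcal M}(m)$ has termwise free cokernel. The sequences
$$0\to\mathcal M(n)\xrightarrow{\ \iota\ }W_e\otimes\mathcal M(n+2e)\to\mathcal M(n+4e)\to0$$
are exact for all weights $n$, so $\mathcal M(m)\to K_T^{\mathcal M}(m)$ is a quasi-isomorphism. Therefore
$$K(m)\cong\mathcal M(m)\quad\text{in }\mathcal S.\tag{4.3}$$
By construction, this identification carries the triangles of Lemma 3.4(3) to those of the sequences $\mathcal M(m-e)\to\mathcal M(m)\to\mathcal M(m/e)$.

Multiplying by $\prod x_e^{m_e}$ identifies $\mathcal M(m)$ with $(\Bbbk[V],\partial-Q_m)$, with internal degree lowered by $|E_+|-|E_-|$. The derivation $\partial$ cubes every linear form. So in coordinates that diagonalize $Q_m$, this module is a tensor product of $|I|-1$ modules from the table.

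Use $|E_+|+|E_-|=n_++n_-$ in (2.6). Each tensor factor then contributes the bidegree in the last column of the table, and there is an overall shift by $(|E_-|-n_-)\cdot(1,3)$. This is the stated formula. ∎

A free module has Euler characteristic divisible by $1+q^4+q^8$, so Theorem 4.3 implies (1.1). It also has a form closer to Lee's theorem.

**Corollary 4.4.** There is a spectral sequence starting from the two-periodic complex
$$\cdots\to Kh'(L)\xrightarrow{\ \partial\ }Kh'(L)\xrightarrow{\ \partial^2\ }Kh'(L)\to\cdots$$
whose limit has dimension $2^{r(L)+1}$ per period.

*Proof.* Form the double complex with copies of $\mathbf C(L)$ joined alternately by $\partial$ and $\partial^2$. It is bounded in the $\kappa$ direction. Its total cohomology is invariant under quasi-isomorphisms and vanishes on bounded complexes of free modules, so it depends only on the class in $\mathcal S$. Each of the $2^r$ lines in Theorem 4.3 contributes two dimensions per period. ∎

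### 4.3 Thin links and 3-torsion

Call $L$ *thin* if $Kh'(L)$ is supported on one diagonal $q-2h=s$. In that case, its dimension $c_h$ in degree $h$ is the absolute value of the coefficient of $q^{2h+s}$ in $J_L$. Quasi-alternating links are thin, with $s=-\sigma$ [MO, ORS].

**Corollary 4.5.** If $L$ is thin, then
$$\sum_hc_hy^h=\sum_{i=0}^r\binom ri\,\varepsilon_i\,y^{s+2i-r}+(1+y^2+y^4)P(y),$$
where $P$ is a Laurent polynomial with nonnegative integer coefficients. Here $\varepsilon_i=1$ if $s+2i-r\equiv w\pmod4$, and $\varepsilon_i=y+y^{-1}$ otherwise. In particular, $J_L$ has a term of degree at least $3s+2r$ and a term of degree at most $3s-2r$.

*Proof.* The homology lies in one cohomological degree, so $\mathbf C(L)\cong Kh'(L)$ in $\mathcal D$. Theorem 4.3 then determines its non-free summands.

Put $\rho=2i-r$. The theorem provides $\binom ri$ copies of $\Bbbk(w,3w-\rho)$. By (2.2), on the diagonal $s$ this object is represented by a line in degree $h=s+\rho$ if $s+\rho\equiv w\pmod 4$. Otherwise it is represented by a copy of $W$ in degrees $s+\rho\pm1$. ∎

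For the right-handed trefoil, $s=2$, $r=1$ and $w=3$. The operator $\partial$ joins degrees $0$ and $2$ and leaves a line in degree $3$. For the figure-eight knot, $s=r=0$ and $w=2$. There is a free summand in degrees $-2,0,2$ and a copy of $W$ in degrees $\pm1$.

If no $s$ is compatible with Corollary 4.5, then $L$ is not quasi-alternating. If in addition its rational odd Khovanov homology is thin, then its integral odd Khovanov homology has 3-torsion, by universal coefficients.

**Example 4.6.** Up to mirror image, $9_{46}$ has $r=2$ and
$$J=2-q^2+q^4-2q^6+q^8-q^{10}+q^{12}.$$
If it were thin, the signs would force $s\equiv0\pmod4$, while the corollary would force $4\le3s\le8$.

Similarly, $8_{19}$ has $r=1$ and $J=q^6+q^{10}-q^{16}$. Thinness would force $s\equiv2\pmod4$ and $8\le3s\le14$.

Both conclusions are impossible. The two knots are rationally thin, so this explains the 3-torsion found by computer in [ORS, Sh].

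### 4.4 A Rasmussen-type invariant

Let $K$ be a knot with $3\nmid\det K$. Theorem 4.3 gives $\mathbf C(K)\cong\Bbbk(w,3w)$ in $\mathcal S$, and $w$ is even because $Kh'(K)$ lies in even quantum degrees.

**Definition 4.7.** Let $j(K)$ be the largest $h$ for which some morphism $\Bbbk(h,3h)\to\mathbf C(K)$ in $\mathcal D$ becomes an isomorphism in $\mathcal S$.

The line $\Bbbk(h,3h)$ has cohomological degree $-h/2$, up to a constant. For $h\gg0$, the morphisms in question form a negative Ext group, which vanishes. For $h\ll0$, they form an Ext group of high degree, which agrees with the space of morphisms in $\mathcal S$. So $j(K)$ exists, and $j(K)\equiv w(K)\pmod4$. The unknot has $j=0$.

The use of ribbon concordances below is modeled on [LZ].

**Theorem 4.8.** Let $K_0$ and $K_1$ be knots of determinant prime to 3. If there is a ribbon concordance between them, then $j(K_0)=j(K_1)$. In particular, $j(K)=0$ for every ribbon knot with $3\nmid\det K$.

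*Proof.* Say $K_1$ is obtained by $r$ oriented band moves from the split union $L$ of $K_0$ and $r$ unknots.

Shrink the bands until each is a flat saddle in one region of a connected diagram of $L$. Enclosing a band in a curl of a nearby strand changes the color of that region, so we may assume that all these regions are white. We may also assume that the Tait graph is loopless. Finally, add two black curls of opposite Tait sign beside each band, and attach the band to them. This changes neither $L$ nor $K_1$.

Now $L$ has a weight $m$, the bands are disjoint pairs $e_1,\dots,e_r$ with no edges over them, and $K_1$ has weight $m_1=m/e_1\cdots e_r$. Lemma 3.4(3), applied at $e_i$-weight $0$ and at $e_i$-weight $1$, supplies restriction maps and connecting maps. Their composites are morphisms in $\mathcal D$,
$$\phi:\mathbf C(L)\to\mathbf C(K_1),\qquad\phi':\mathbf C(K_1)\to\mathbf C(L).$$
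By (2.6), both have bidegree $(0,-r)$.

The radical of $Q_m$ has dimension $r$. The restriction of $Q_m$ to the codimension-$r$ subspace $\{x_{e_1}=\dots=x_{e_r}=0\}$ is $Q_{m_1}$, which is nondegenerate. So this subspace is complementary to the radical, and
$$\mathcal M(m)\cong\mathcal M(m_1)\otimes\Bbbk[x_{e_1}]\otimes\cdots\otimes\Bbbk[x_{e_r}]$$
as 3-complexes.

Under (4.3), $\phi$ is induced by the augmentations $\Bbbk[x]\to\Bbbk$. It is therefore split surjective in $\mathcal S$. The map $\phi'$ is induced by the connecting maps of
$$0\to\Bbbk[x]\to x^{-1}\Bbbk[x]\to\Bbbk\to0.$$
The inclusion here is split surjective in $\mathcal S$, since its target is $\Bbbk\cdot1$ plus a free module. So $\phi'$ is split injective in $\mathcal S$.

By (4.2), $\mathbf C(L)$ is a direct sum in $\mathcal D$ of copies of $\mathbf C(K_0)$, with quantum shifts $r,r-2,\dots,-r$. Each copy is a line in $\mathcal S$, and so is $\mathbf C(K_1)$. Hence $\phi$ is a stable isomorphism on some summand, and some component of $\phi'$ is a stable isomorphism.

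The value of $3h-q$ is an invariant of a line in $\mathcal S$, and it vanishes for both knots. So the summand has shift $r$ in the first case and $-r$ in the second. We obtain morphisms $\mathbf C(K_0)\to\mathbf C(K_1)$ and $\mathbf C(K_1)\to\mathbf C(K_0)$ of bidegree $(0,0)$, both invertible in $\mathcal S$. They give $j(K_0)\le j(K_1)$ and $j(K_1)\le j(K_0)$. ∎

**Example 4.9.** For a thin knot of determinant prime to 3, Corollary 4.5 and (2.1) give $j=s$ if $s\equiv w\pmod4$, and $j=s-2$ otherwise. Thus the figure-eight knot has $j=-2$, although its signature and Rasmussen invariant vanish.

Other behavior occurs for non-thin knots. The torus knot $T(3,5)$ has $w=0$ by (1.1). Its homology lies on the diagonals $q-2h\in\{6,8\}$ and vanishes in bidegree $(8,24)$ [ORS, Sc]. So $j(T(3,5))\le4$, whereas $-\sigma$ and the Rasmussen invariant both equal $8$.

## References

[AP] F. Ardila, A. Postnikov, *Combinatorics and geometry of power ideals*, Trans. Amer. Math. Soc. 362 (2010).

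[Bl] J. Bloom, *Odd Khovanov homology is mutation invariant*, Math. Res. Lett. 17 (2010).

[BM] E. Bombieri, D. Mumford, *Enriques' classification of surfaces in char. p, III*, Invent. Math. 35 (1976).

[Da] A. Daemi, *Abelian gauge theory, knots and odd Khovanov homology*, preprint (2015).

[DL] Z. Dancso, A. Licata, *Odd Khovanov homology for hyperplane arrangements*, arXiv:1205.2784.

[EQ] A. P. Ellis, Y. Qi, *The differential graded odd nilHecke algebra*, Comm. Math. Phys. 344 (2016).

[ES] M. Ebert, L. Schelstraete, *A local $\mathfrak{gl}_{1|1}$-action on odd Khovanov homology*, arXiv:2511.00947.

[GKMP] S. Gukov, V. Krushkal, L. Meier, D. Pei, *A new approach to (3+1)-dimensional TQFTs via topological modular forms*, preprint (2025).

[GL] C. McA. Gordon, R. Litherland, *On the signature of a link*, Invent. Math. 47 (1978).

[Jo] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).

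[Kh] M. Khovanov, *Hopfological algebra and categorification at a root of unity: the first steps*, J. Knot Theory Ramifications 25 (2016).

[KL] M. Khovanov, R. Lipshitz, *Categorical lifting of the Jones polynomial: a survey*, arXiv:2202.02473.

[KQ] M. Khovanov, Y. Qi, *An approach to categorification of some small quantum groups*, Quantum Topol. 6 (2015).

[Le] E. S. Lee, *An endomorphism of the Khovanov invariant*, Adv. Math. 197 (2005).

[Li] A. S. Lipson, *An evaluation of a link polynomial*, Math. Proc. Cambridge Philos. Soc. 100 (1986).

[LM] W. B. R. Lickorish, K. C. Millett, *Some evaluations of link polynomials*, Comment. Math. Helv. 61 (1986).

[LZ] A. S. Levine, I. Zemke, *Khovanov homology and ribbon concordances*, Bull. London Math. Soc. 51 (2019).

[MO] C. Manolescu, P. Ozsváth, *On the Khovanov and knot Floer homologies of quasi-alternating links*, Proc. Gökova Geometry-Topology Conference 2007.

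[MW] J. Migdail, S. Wehrli, *A module structure on odd Khovanov homology and the odd invariant for ribbon 2-knots*, arXiv:2607.04018.

[ORS] P. Ozsváth, J. Rasmussen, Z. Szabó, *Odd Khovanov homology*, Algebr. Geom. Topol. 13 (2013).

[QRSW] Y. Qi, L.-H. Robert, J. Sussan, E. Wagner, *Colored Khovanov homology theories at prime roots of unity*, arXiv:2610.01122.

[QS] Y. Qi, J. Sussan, *On some p-differential graded link homologies*, arXiv:2009.06498.

[Ra] J. Rasmussen, *Khovanov homology and the slice genus*, Invent. Math. 182 (2010).

[Ri] J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989).

[Sc] D. Schütz, *A scanning algorithm for odd Khovanov homology*, Algebr. Geom. Topol. 22 (2022).

[Sh] A. Shumakovitch, *Patterns in odd Khovanov homology*, arXiv:1101.5607.

[SSS] S. Sarkar, C. Scaduto, M. Stoffregen, *An odd Khovanov homotopy type*, Adv. Math. 367 (2020).

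[Tu] P. Turner, *Calculating Bar-Natan's characteristic two Khovanov homology*, J. Knot Theory Ramifications 15 (2006).
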